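\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}

\title{Strong and antistrong orientations of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is antistrong if every vertex can reach every other vertex by a trail whose arcs are alternately forward and backward, the first and the last being forward. Graphs with a strong orientation and graphs with an antistrong orientation can both be recognized efficiently. We consider the question of Bang-Jensen, Bessy, Jackson and Kriesell of recognizing the graphs in which one orientation has both properties. We characterize these graphs by the rank of a single matrix and deduce a randomized polynomial-time algorithm that finds the orientation. We also prove, with a deterministic algorithm, that every non-bipartite 4-edge-connected graph has such an orientation, and that 4 cannot be replaced by 3.
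\end{abstract}

\section{Introduction}

Let $D$ be a digraph. A trail of $D$ is antidirected if it uses its arcs alternately forward and backward. Following Bang-Jensen, Bessy, Jackson and Kriesell \cite{antistrong}, we say that $D$ is \textbf{antistrong} if it has at least three vertices and, for all distinct vertices $u$ and $v$, some antidirected trail from $u$ to $v$ begins and ends with a forward arc. This property is incomparable with strong connectivity.

Robbins \cite{Robbins} proved in 1939 that the graphs with a strong orientation are the 2-edge-connected ones. The graphs with an antistrong orientation are characterized in \cite{antistrong} by means of matroid union, which also gives a polynomial algorithm. Among the open problems of that paper is the question whether one can decide in polynomial time if a graph has an orientation that is both strong and antistrong.\footnote{We paraphrase the question from memory.} To our knowledge, the best general tests available so far are those for the two properties taken separately, and these are not sufficient (Section \ref{secplane}). Two other questions of \cite{antistrong} combine antistrong connectivity with a second connectivity requirement, in the setting of arc-disjoint spanning subdigraphs. Ai, Gutin, Lei and Shi \cite{AGLS} recently proved that both are NP-complete.

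We show that the orientation problem behaves differently: it can be solved in randomized polynomial time with one-sided error (Theorem \ref{mainthm}). In particular, it is not NP-complete unless $\mathrm{NP}=\mathrm{RP}$. We do not remove the randomness in general. We do remove it for the graphs that keep two edge-disjoint spanning trees after the deletion of any edge, where the orientation exists exactly when the graph is not bipartite.

Bang-Jensen, Bellitto and Yeo \cite{BBY} study another kind of alternating walks, the properly coloured walks of 2-edge-coloured graphs. They connect bipartite graphs by directing ears one after the other. For the other graphs, their key idea is to isolate the stubborn edges, those that lie on all odd closed walks. These edges form a ring that every odd cycle follows coherently, and the colouring is built around this ring. We work with the maximal sets of edges that lie on exactly the same cycles, of which this ring is an example. Such a set is deleted as a whole, its effect on parity is recorded by one vector, and its direction is chosen when it is put back. The main difficulty is to know which set to delete. We settle it by replacing the signs that encode an orientation with the hyperbolic cotangents of a circulation. The sets that may be deleted then appear as poles of a determinant.

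This substitution has algebraic precedents, although we use none of their results. Strong orientations are the regions of a hyperplane arrangement \cite{GZ}, and the ring of functions on the regions of an arrangement was described by Varchenko and Gelfand \cite{VG}. Theorem \ref{thmrank} is in the spirit of the known deformations that relate this ring to algebras of rational functions \cite{Moseley}, \cite[Appendix A]{MP}. Solving a combinatorial problem by evaluating a determinant at a random point is an idea of Lov\'asz \cite{Lovasz}.

The problem we study is the following.

\begin{center}
\fbox{\parbox{0.93\linewidth}{\textbf{Strong and antistrong orientation}\\[4pt]
\textbf{Input:} A connected graph $G=(V,E)$ with $n\geqslant 3$ vertices and $m$ edges.\\
\textbf{Output:} An orientation of $G$ that is both strong and antistrong, if there is one.}}
\end{center}

\subsection*{Terminology and definitions}

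Graphs have no loops but may have parallel edges. The \textbf{bipartite representation} $B(D)$ of a digraph $D$ has two vertices $v'$ and $v''$ for each vertex $v$, and an edge $u'v''$ for each arc from $u$ to $v$. A digraph on at least three vertices is antistrong if and only if $B(D)$ is connected \cite[Proposition 3.2]{antistrong}.

We fix a reference direction on every edge. An orientation of a graph $H$ is then a vector $x\in\{-1,1\}^{E(H)}$, where $x_e=1$ means that $e$ has its reference direction. A \textbf{circulation} is a vector of $\R^{E(H)}$ that satisfies flow conservation at every vertex, and $Z(H)$ is the space of circulations. A cycle with a direction of traversal defines a circulation with values in $\{-1,0,1\}$, and the support of any circulation is a union of cycles.

An orientation is \textbf{totally cyclic} if every arc lies on a directed cycle. Equivalently, it is the sign vector $\sgn\varphi$ of a nowhere-zero circulation $\varphi$. Every bridgeless graph has such an orientation, and for connected graphs totally cyclic means strong.

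An \textbf{ear-decomposition} of $G$ is a partition of $E$ into a cycle $P_0$ and ears $P_1,\dots,P_k$. Each ear $P_i$ is a path or a cycle that meets $P_0\cup\dots\cup P_{i-1}$ exactly in its end vertices, which coincide if it is a cycle.

\section{A linear formulation}

\subsection{Counting the components of $B(D)$}

For an edge $e=uv$, let $a_e\in\R^V$ be the vector with entries 1 at $u$ and $v$ and 0 elsewhere. For a set $S$ of edges, let $a(S)=\sum_{e\in S}a_e$. Given a spanning subgraph $H$ of $G$, a subspace $U$ of $\R^V$ and a vector $x\in\R^{E(H)}$, we set
\[L(H,U,x)=U+\Big\{\sum_{e\in E(H)}\psi_ex_ea_e\ :\ \psi\in Z(H)\Big\},\]
and we denote the dimension of this space by $d(H,U,x)$. Reversing the reference direction of $e$ changes the signs of both $\psi_e$ and $x_e$, so we may choose the reference directions as we please.

\begin{lemma}\label{lemmacomp}
If $x$ encodes an orientation $D$ of the connected graph $G$, then $B(D)$ has exactly $n+1-d(G,0,x)$ components.
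\end{lemma}

\begin{proof}
The number of components is the dimension of the space of real functions on the vertices of $B(D)$ that agree on the two ends of every edge. Write the values of a function at $v'$ and $v''$ as $p_v+q_v$ and $p_v-q_v$. An arc from $u$ to $v$ imposes $p_v-p_u=q_u+q_v$. Hence, an edge $e$ with reference direction from $u$ to $v$ imposes
\[p_v-p_u=x_e(q_u+q_v).\]
For a given $q$, these equations have a solution $p$ if and only if the vector of right-hand sides is orthogonal to $Z(G)$, that is, if and only if $q$ is orthogonal to $L(G,0,x)$. The solution is then unique up to an additive constant. The dimension is thus $1+(n-d(G,0,x))$.
\end{proof}

Our task is therefore to find a strong orientation $x$ with $d(G,0,x)=n$.

\subsection{Series classes}

Two edges of a bridgeless graph $H$ are \textbf{in series} if they belong to the same cycles. The classes of this equivalence relation are the \textbf{series classes} of $H$. For example, the stubborn edges of a non-bipartite bridgeless graph, if there are any, form a series class, because the cycles through a stubborn edge are exactly the odd ones \cite{BBY}.

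Whenever we consider a series class $S$, we choose a cycle through $S$, we denote its circulation by $c$, and we take the reference directions so that $c_e=1$ for all $e\in S$.

\begin{prop}\label{propseries}
Every circulation of $H$ is constant on $S$, and it is in a unique way the sum of a multiple of $c$ and a circulation of $H-S$. The graph $H-S$ is bridgeless.
\end{prop}

\begin{proof}
Let $e\in S$ and $\psi\in Z(H)$. The support of $\psi-\psi_ec$ is a union of cycles that avoid $e$, so it avoids $S$. This proves the first sentence.

Suppose that $g\notin S$ is a bridge of $H-S$. Then all circulations of $H-S$ vanish on $g$, so $\psi_g=c_g\psi_e$ for all $\psi\in Z(H)$. Since $g$ is not a bridge of $H$, we have $c_g\neq0$. Thus $g$ and $e$ lie on the same cycles, a contradiction.
\end{proof}

Suppose that $x\in\R^{E(H)}$ takes a single value $x_S$ on $S$, and let $x'$ be its restriction to $H-S$. Proposition \ref{propseries} gives
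\begin{equation}\label{eqsplit}
L(H,U,x)=L(H-S,U,x')+\big\langle\, w(x')+x_S\,a(S)\,\big\rangle,
\end{equation}
where $w(x')=\sum_{e\notin S}c_ex_ea_e$. We abbreviate $U+\langle a(S)\rangle$ to $U_S$.

\begin{lemma}\label{lemmaextend}
Let $x'$ be a totally cyclic orientation of $H-S$. The two orientations $x$ of $H$ that extend $x'$ and are constant on $S$ are totally cyclic, and one of them satisfies $d(H,U,x)\geqslant d(H-S,U_S,x')$.
\end{lemma}

\begin{proof}
Write $x'=\sgn\varphi$ with $\varphi\in Z(H-S)$. For large $t$, the two extensions are $\sgn(t\varphi+c)$ and $\sgn(t\varphi-c)$, so they are totally cyclic.

Let $L'=L(H-S,U,x')$, so that $L(H-S,U_S,x')=L'+\langle a(S)\rangle$. If $a(S)\in L'$, both extensions work by (\ref{eqsplit}). Otherwise, one of the vectors $w(x')+a(S)$ and $w(x')-a(S)$ is outside $L'$, and the corresponding extension works.
\end{proof}

The right extension can be found by computing two ranks.

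\subsection{Ear-decompositions}

The \textbf{ear graph} of an ear-decomposition has vertex set $V$ and, for each ear with distinct end vertices, an edge joining these two vertices.

\begin{prop}\label{propears}
Given an ear-decomposition of $G$ in which $P_0$ is odd and whose ear graph is connected, we can find a strong and antistrong orientation of $G$ in deterministic polynomial time.
\end{prop}

\begin{proof}
We first show that $a(P_0),\dots,a(P_k)$ span $\R^V$. For $i\geqslant1$, the vector $a(P_i)$ is zero modulo 2 if $P_i$ is a cycle, and is otherwise congruent to the indicator vector of the two ends of $P_i$. As the ear graph is connected, these vectors span the even-weight vectors of $\mathbb F_2^V$. The vector $\frac12a(P_0)$ is the indicator vector of $V(P_0)$, which has odd weight. Together, these integer vectors span $\mathbb F_2^V$. They therefore have an odd minor of order $n$ and span $\R^V$.

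For $-1\leqslant i\leqslant k$, let $H_i$ be the spanning subgraph formed by the edges of $P_0,\dots,P_i$, and let $U^i$ be the span of the $a(P_j)$ with $j>i$. The graph $H_{-1}$ has no edge and $\dim U^{-1}=n$. For $i\geqslant 0$, the graph $H_i$ is bridgeless and the edges of $P_i$ form one of its series classes. Applying Lemma \ref{lemmaextend} for $i=0,\dots,k$, we obtain a totally cyclic orientation $x$ of $H_k=G$ with $d(G,0,x)=n$. It is antistrong by Lemma \ref{lemmacomp}.
\end{proof}

\section{The role of edge-connectivity}

\subsection{Two spanning trees and a spare edge}

We say that $G$ is \textbf{robust} if $G-e$ has two edge-disjoint spanning trees for every edge $e$. Such trees can be found in polynomial time by the matroid partition algorithm of Edmonds \cite{Edmonds}. The first lemma adapts the exchange argument of that algorithm to provide the odd cycle $P_0$.

\begin{lemma}\label{lemmaodd}
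In a robust non-bipartite graph, we can find in polynomial time two edge-disjoint spanning trees $T_1$, $T_2$ and an edge $e$ outside both such that the cycle of $T_1+e$ is odd.
\end{lemma}

\begin{proof}
Start with any two edge-disjoint spanning trees. For $e\notin T_i$, let $C_i(e)$ be the cycle of $T_i+e$. Call an edge \emph{spare} if it is in neither tree. Call it \emph{odd} if its ends are on the same side of the bipartition of $T_1$ or of that of $T_2$. Since $G$ is not bipartite, there is an odd edge. We want an edge that is both spare and odd.

Write $e\to f$ if $f\in C_i(e)-e$ for some $i$, and let $A$ be the set of edges that can be reached from a spare edge in this digraph on $E$. Each $T_i\cap A$ is a maximal forest in $A$, so no two edge-disjoint spanning trees have more edges in $A$ than $T_1$ and $T_2$ do. Since $E\setminus A\subseteq T_1\cup T_2$, it follows that every two edge-disjoint spanning trees cover $E\setminus A$. Robustness gives $A=E$.

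Let $e_0\to e_1\to\dots\to e_k$ be a shortest path from a spare edge to an odd edge. If $k=0$, we are done, up to renaming the trees. Otherwise, let $e_1\in C_i(e_0)$ and replace $T_i$ by $T_i+e_0-e_1$. As $e_0$ is not odd, the bipartition of $T_i$ does not change, and neither does the set of odd edges. The edge $e_1$ becomes spare.

We check that each arc $e_j\to e_{j+1}$ with $j\geqslant1$ survives. This is clear if it comes from the other tree. If it comes from $T_i$, the new cycle of $e_j$ is either $C_i(e_j)$ or its symmetric difference with $C_i(e_0)$, and $e_{j+1}\notin C_i(e_0)$ because the path is shortest. Hence, $k$ has decreased and we can iterate.
\end{proof}

The second lemma will provide the ears.

\begin{lemma}\label{lemmatree}
Let $Q$ be a tree, let $X$ be a set of at least two of its vertices, and let $\pi:V(Q)\to X$ fix every element of $X$. Then $Q$ has an edge $uv$ such that $\pi(u)$ and $\pi(v)$ are in different components of $Q-uv$.
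\end{lemma}

\begin{proof}
Root $Q$ at a vertex $o\in X$. For $v\neq o$, let $\hat v$ be the parent of $v$ and let $Q_v$ be the subtree rooted at $v$. With brackets denoting truth values, we have
\[\sum_{v\neq o}\big([\pi(v)\in Q_v]-[\pi(\hat v)\in Q_v]\big)
=\sum_{s\in X-o}\ \sum_{v\neq o\,:\,s\in Q_v}\big([\pi(v)=s]-[\pi(\hat v)=s]\big).\]
The inner sum telescopes along the path from $s$ to $o$ and equals $[\pi(s)=s]-[\pi(o)=s]=1$. The total is $|X|-1>0$, so some term on the left is non-zero. The corresponding edge $v\hat v$ is as required.
\end{proof}

\begin{theorem}\label{thmrobust}
Every robust non-bipartite graph has a strong and antistrong orientation, which can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}
We build an ear-decomposition to which Proposition \ref{propears} applies. At any stage, let $W$ be the set of vertices covered so far and let $F$ be the current ear graph, in which the vertices outside $W$ are isolated. We maintain two disjoint sets $T$ and $R$ of unused edges such that:
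\begin{itemize}
\item $(V,T)$ is a forest and each of its components contains exactly one vertex of $W$;
\item $F\cup R$ is a connected graph on $V$.
\end{itemize}
To start, take $T_1$, $T_2$ and $e$ from Lemma \ref{lemmaodd}. Let $P_0$ be the cycle of $T_1+e$, let $T=T_1\setminus E(P_0)$ and let $R=T_2$. There are then three cases.

\emph{Case 1: $F[W]$ is disconnected.} For $v\in V$, let $\pi(v)$ be the vertex of $W$ in the component of $T$ that contains $v$. Contract each component of $F$ to a node. The edges of $R$ contain a spanning tree $Q$ on these nodes. Let $X$ be the set of nodes that come from components of $F[W]$. Every other node is a single vertex, so $\pi$ induces a map from $V(Q)$ to $X$ that fixes $X$.

Lemma \ref{lemmatree} gives an edge $uv$ of $Q$ that separates the nodes of $\pi(u)$ and $\pi(v)$. In particular $\pi(u)\neq\pi(v)$, so the paths of $T$ from $u$ to $\pi(u)$ and from $v$ to $\pi(v)$ are disjoint. Together with $uv$, they form our next ear. We remove its edges from $T$ and $R$. The first condition is preserved. So is the second, because the new edge $\pi(u)\pi(v)$ of $F$ joins the two components of $Q-uv$.

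\emph{Case 2: $F[W]$ is connected and $W\neq V$.} Choose an edge $sv$ with $s\in W$ and $v\notin W$, and two edge-disjoint spanning trees of $G-sv$. After contracting $W$, each of them contains a spanning tree of $G/W$, and we take these two trees as the new $T$ and $R$. They have no edge inside $W$, so their edges are unused. Both conditions hold, the second because $F[W]$ is connected. The next ear consists of $sv$ and the path of $T$ from $v$ to $W$. We remove the edges of this path from $T$, and the conditions still hold.

\emph{Case 3: $F[W]$ is connected and $W=V$.} We add each unused edge as an ear and stop.

Cases 1 and 2 use at least one new edge each time, so Case 3 is reached within $m$ steps. At that point, the ear graph is connected.
\end{proof}

\begin{corollary}\label{cor4}
A 4-edge-connected graph has a strong and antistrong orientation if and only if it is not bipartite.
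\end{corollary}

\begin{proof}
No bipartite digraph is antistrong \cite{antistrong}. Conversely, by the theorem of Tutte and Nash-Williams \cite{Tutte,NW}, a graph has two edge-disjoint spanning trees if every partition of its vertices into $k$ parts is crossed by at least $2k-2$ edges. In a 4-edge-connected graph, at least $2k$ edges cross when $k\geqslant2$. The graph is thus robust and Theorem \ref{thmrobust} applies.
\end{proof}

\subsection{Plane obstructions}\label{secplane}

Without robustness, the two properties may be incompatible, for a reason that involves the whole graph.

\begin{prop}\label{propplane}
Let $H$ be a 2-connected plane graph with at most $2|V(H)|-2$ edges and let $o\in V(H)$. Build $G$ by replacing $o$ with any graph $G_o$, every other vertex $v$ with a bipartite graph $G_v$ with sides $X_v$ and $Y_v$, and every edge $uv$ with one edge between $G_u$ and $G_v$. Suppose that whenever two edges are consecutive on a bounded face at a vertex $v\neq o$, one is attached to $X_v$ and the other to $Y_v$. Then no orientation of $G$ is both strong and antistrong.
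\end{prop}

\begin{proof}
A strong orientation $D$ of $G$ induces a strong orientation of $H$. The dual orientation is acyclic, so it has a source and a sink. Hence, the boundary $C$ of some bounded face of $H$ is a directed cycle.

In $B(D)$, identify all copies of the vertices of $G_o$ into one vertex. For $v\neq o$, identify $X_v'\cup Y_v''$ into a vertex $v^+$ and $X_v''\cup Y_v'$ into a vertex $v^-$. The edges inside the graphs $G_v$ and $G_o$ become loops, which we delete. We are left with $2|V(H)|-1$ vertices and at most $2|V(H)|-2$ edges.

At each of its vertices $v\neq o$, the cycle $C$ enters on one side of $G_v$ and leaves from the other. The two corresponding edges therefore meet at $v^+$ or at $v^-$, and $C$ yields a cycle of the identified graph. That graph has too few edges to be connected and contain a cycle, so $B(D)$ is disconnected.
\end{proof}

For example, let $H=K_4$, drawn with $o$ inside the triangle $v_1v_2v_3$. For $t\geqslant4$, take $G_o=K_{t+1}$ and $G_{v_i}=K_{t,t}$. Attach the edges of the triangle to the sides $X_{v_i}$ and the other three edges to the sides $Y_{v_i}$, so that these six edges form a matching. The resulting graph is simple and 3-connected, and it has minimum degree $t$.

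This graph has an antistrong orientation. Give $G_o$ such an orientation by Corollary \ref{cor4}. In each $K_{t,t}$, direct one spanning tree from $X_{v_i}$ to $Y_{v_i}$ and a second, edge-disjoint one from $Y_{v_i}$ to $X_{v_i}$. Each set identified in the proof above now induces a connected subgraph of $B(D)$. Finally, direct the six edges as $o\to v_i$ and $v_i\to v_{i+1}$, with indices modulo 3. They join $o$ to $v_i^+$ and $v_i^+$ to $v_{i+1}^-$, so $B(D)$ is connected.

Thus, a 3-connected graph of arbitrarily large minimum degree can have a strong orientation and an antistrong orientation without having one that is both.

\section{The general case}

\subsection{Replacing signs by hyperbolic cotangents}

Let $H$ be a bridgeless spanning subgraph of $G$. For a nowhere-zero circulation $\varphi$, let $\coth\varphi$ be the vector with entries $\coth\varphi_e$. We define
\[\rho(H,U)=\max\{\,d(H,U,\coth\varphi)\ :\ \varphi\in Z(H)\text{ nowhere zero}\,\}.\]
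If $H$ has no edge, this is $\dim U$. Since $\coth$ is an odd function, $\rho(H,U)$ does not depend on the reference directions.

This number is the rank of a matrix of rational functions. Let $c_1,\dots,c_r$ be a basis of the lattice of integer circulations of $H$, for instance the fundamental cycles of a maximal forest. Let $M(x)$ be the matrix whose rows are a basis of $U$ and the $r$ vectors $\sum_e(c_i)_ex_ea_e$. Its rank is $d(H,U,x)$. Writing $\varphi=\sum_it_ic_i$ and $z_i=\exp(2t_i)$, we have
\begin{equation}\label{eqcoth}
\coth\varphi_e=\frac{y_e+1}{y_e-1},\qquad\text{where}\quad y_e=\exp(2\varphi_e)=\prod_{i=1}^rz_i^{(c_i)_e}.
\end{equation}
The nowhere-zero circulations correspond to a non-empty open set of values of $z$. Hence, $\rho(H,U)$ is the rank of $M(\coth\varphi)$ over the field $\R(z_1,\dots,z_r)$.

A change of lattice basis multiplies $M(x)$ on the left by a constant invertible matrix. It also replaces the $z_i$ with monomials that generate the same ring $\Lambda=\R[z_1^{\pm1},\dots,z_r^{\pm1}]$. Recall that $\Lambda$ has unique factorization.

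\begin{prop}\label{propupper}
Every totally cyclic orientation $x$ of $H$ satisfies $d(H,U,x)\leqslant\rho(H,U)$.
\end{prop}

\begin{proof}
If $x=\sgn\varphi$, then $\coth(t\varphi)$ tends to $x$ as $t\to+\infty$. A minor of $M$ that is non-zero at $x$ is thus non-zero at $\coth(t\varphi)$ for large $t$.
\end{proof}

The next lemma is the heart of the proof. If no series class can be deleted without loss, then every totally cyclic orientation is optimal.

\begin{lemma}\label{lemmakey}
Suppose that $\rho(H-S,U_S)<\rho(H,U)$ for every series class $S$ of $H$. Then $d(H,U,x)=\rho(H,U)$ for every totally cyclic orientation $x$ of $H$.
\end{lemma}

\begin{proof}
Let $k=\rho(H,U)$. We may assume that $k\geqslant1$ and that $H$ has an edge. Choose a minor $f(x)$ of order $k$ of $M(x)$ such that $\Phi=f(\coth\varphi)$ is a non-zero rational function of $z$. By (\ref{eqcoth}), $\Phi$ is an element of $\Lambda$ divided by a product of factors $y_e-1$.

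\emph{We first show that $\Phi\in\Lambda$.} Fix a series class $S$. By Proposition \ref{propseries}, there is a lattice basis in which $c_1=c$ and $c_2,\dots,c_r$ form a basis of the integer circulations of $H-S$. In the corresponding variables, $y_e=z_1$ for all $e\in S$, and $z_1-1$ is a prime of $\Lambda$. Since every edge belongs to a series class, it suffices to prove that $z_1-1$ does not divide the reduced denominator of $\Phi$.

By the Cauchy--Binet formula, $f$ is a linear combination, with constant coefficients, of minors of order $k$ of the matrix written in the new basis. When $x$ takes a single value $x_S$ on $S$, this value appears in only one row of that matrix, namely $w(x')+x_Sa(S)$. Expanding by linearity in this row gives
\[f(x)=f_0(x')+x_Sf_1(x'),\]
where $f_0$ and $f_1$ are polynomials. Moreover, $f_1$ is a linear combination of minors of order $k$ of the matrix in which this row is replaced by $a(S)$. The rows of the latter matrix span $L(H-S,U_S,x')$.

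Now substitute $x=\coth\varphi$, so that $x_S=(z_1+1)/(z_1-1)$. Setting $z_1=1$ amounts to restricting $\varphi$ to $Z(H-S)$. As $H-S$ is bridgeless, no $y_e-1$ with $e\notin S$ vanishes identically under this restriction. The denominators of $f_0(x')$ and $f_1(x')$ are therefore prime to $z_1-1$. Since $\rho(H-S,U_S)<k$, the function $f_1(x')$ vanishes identically when $z_1=1$. Its numerator is thus divisible by $z_1-1$, which cancels the denominator of $x_S$. This proves that $\Phi\in\Lambda$.

\emph{We next show that $\Phi$ is constant.} As a function of $\varphi$, the Laurent polynomial $\Phi$ is a finite sum $\sum_j\gamma_j\exp(\lambda_j(\varphi))$, where the $\lambda_j$ are distinct linear forms on $Z(H)$ and the $\gamma_j$ are non-zero. For every nowhere-zero $\varphi$, we have
\begin{equation}\label{eqlimit}
\lim_{t\to+\infty}\Phi(t\varphi)=f(\sgn\varphi).
\end{equation}
Suppose that some $\lambda_j$ is not the zero form. We can then choose a nowhere-zero $\varphi$ at which this form is positive and all the forms take distinct values. For this $\varphi$, the term with the largest exponent dominates and $|\Phi(t\varphi)|$ tends to infinity, contradicting (\ref{eqlimit}).

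Hence, $\Phi$ is a non-zero constant. By (\ref{eqlimit}), $f$ takes this value at every totally cyclic orientation $x$, so $d(H,U,x)\geqslant k$. Proposition \ref{propupper} gives equality.
\end{proof}

\subsection{Characterization of the graphs with a strong and antistrong orientation}

\begin{theorem}\label{thmrank}
The maximum of $d(H,U,x)$ over the totally cyclic orientations $x$ of a bridgeless graph $H$ is $\rho(H,U)$.
\end{theorem}

\begin{proof}
By Proposition \ref{propupper}, we only have to reach the value $\rho(H,U)$. We use induction on the number of edges. If some series class $S$ satisfies $\rho(H-S,U_S)\geqslant\rho(H,U)$, we apply the induction hypothesis to $H-S$ and $U_S$ and extend the resulting orientation by Lemma \ref{lemmaextend}. Otherwise, Lemma \ref{lemmakey} applies.
\end{proof}

Together with Lemma \ref{lemmaextend}, the theorem shows that
\begin{equation}\label{eqmono}
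\rho(H-S,U_S)\leqslant\rho(H,U)\qquad\text{for every series class $S$ of $H$.}
\end{equation}
Together with Lemma \ref{lemmacomp}, it gives our characterization.

\begin{corollary}\label{corchar}
Let $G$ be 2-edge-connected. The minimum number of components of $B(D)$ over the strong orientations $D$ of $G$ is $n+1-\rho(G,0)$. In particular, $G$ has a strong and antistrong orientation if and only if $\rho(G,0)=n$.
\end{corollary}

\subsection{The algorithm}

\begin{theorem}\label{thmalgo}
There is a randomized polynomial-time algorithm that returns a strong orientation $D$ of a given 2-edge-connected graph such that, with probability at least $1-2^{-m}$, the number of components of $B(D)$ is minimum.
\end{theorem}

\begin{proof}
We first explain how to estimate $\rho(H,U)$ when $U$ is spanned by at most $m$ vectors of the form $a(S)$. Take fundamental cycles as the lattice basis, and choose $z_1,\dots,z_r$ independently and uniformly in $\{1,\dots,N\}$, where $N=2^{m+2}m^4$. If some $y_e$ equals 1, the estimate is 0. Otherwise, it is the rank of $M(x)$ for the vector $x$ given by (\ref{eqcoth}). All entries are rational numbers of polynomial size, so this rank can be computed in polynomial time. It never exceeds $\rho(H,U)$.

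To bound the error, write $y_e=\alpha_e/\beta_e$, where $\alpha_e$ and $\beta_e$ are distinct monomials of degree at most $m$. The coefficient of $x_e$ in $M(x)$ is a matrix of rank at most one, so every minor has degree at most one in $x_e$. Take a minor of order $\rho(H,U)$ that is non-zero as a function of $z$, and multiply it by $\prod_e(\alpha_e-\beta_e)^2$. The result is a non-zero polynomial in $z$ of degree at most $2m^2$, and the estimate is exact wherever this polynomial does not vanish. By the Schwartz--Zippel lemma \cite{Schwartz,Zippel}, the estimate is wrong with probability at most $2m^2/N$.

The algorithm is as follows.
\begin{enumerate}
\item Set $H=G$ and $U=0$, and let $k$ be an estimate of $\rho(G,0)$.
\item Estimate $\rho(H-S,U_S)$ for every series class $S$ of $H$. If some estimate is at least $k$, replace $(H,U)$ by the corresponding $(H-S,U_S)$ and repeat this step.
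\item Give each component of $H$ an arbitrary strong orientation.
\item Put the deleted classes back in reverse order, directing each of them by Lemma \ref{lemmaextend}.
\end{enumerate}
The output is always strong. At most $m^2+1$ estimates are made, each with fresh random numbers, so all of them are exact with probability at least $1-2m^2(m^2+1)/N\geqslant1-2^{-m}$.

Suppose that they are. By (\ref{eqmono}), we have $\rho(H,U)=k$ throughout Step 2. When this step ends, the hypothesis of Lemma \ref{lemmakey} holds, so the orientation chosen in Step 3 satisfies $d(H,U,x)=k$. Step 4 never decreases this dimension. The output therefore satisfies $d(G,0,x)\geqslant\rho(G,0)$, and it is optimal by Lemma \ref{lemmacomp} and Corollary \ref{corchar}.
\end{proof}

\section{Conclusion}

The following statement collects our results.

\begin{theorem}\label{mainthm}
A connected graph $G$ with $n\geqslant3$ vertices and $m$ edges has a strong and antistrong orientation if and only if it is 2-edge-connected and $\rho(G,0)=n$. Moreover:
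\begin{itemize}
\item a randomized polynomial-time algorithm finds such an orientation with probability at least $1-2^{-m}$ when there is one, and always answers no when there is none;
\item if $G$ is robust, and in particular if it is 4-edge-connected, then the orientation exists exactly when $G$ is not bipartite, and a deterministic polynomial-time algorithm finds it.
\end{itemize}
\end{theorem}

For the first item, we reject graphs with a bridge, run the algorithm of Theorem \ref{thmalgo} and check whether $B(D)$ is connected. The other assertions follow from Corollary \ref{corchar}, Theorem \ref{thmrobust} and Corollary \ref{cor4}.

The main question we leave open is whether randomness can be avoided for all graphs. It is only used to compute the numbers $\rho(H,U)$. A description of the minimal obstructions might lead to a deterministic algorithm, and it would have to account for the plane constructions of Proposition \ref{propplane}.

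It would also be interesting to find the least edge-connectivity that guarantees a $k$-arc-strong and antistrong orientation of a non-bipartite graph. We have shown that it is 4 for $k=1$. Finally, one may ask for the complexity of the problem when the directions of some edges are prescribed.

\end{document}
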